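\documentclass[prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\eC}{\mathsf{C}}
\newcommand{\eG}{\mathsf{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Superfluid/Bose-glass transition in one dimension at three-loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider interacting bosons in one dimension in a weak random potential, close to the transition between the superfluid and the Bose glass. The renormalization group description of this transition has been known at two-loop order. We obtain it at three-loop order, in closed form. At the transition, the single-particle correlation function decays as $x^{-1/3}[\ell+b\ln\ell+(b^2\ln\ell+q)/\ell+\ldots]^{2/9}$. Here $\ell$ is the logarithm of the distance, $b$ is the known two-loop constant, and $q=\frac{73}{216}+\frac{19}{6}\ln2-\frac53\ln^22$ is a new universal number. At the same order we find the dependence of this function on imaginary time, the connected density-density correlation function, and the finite-size scaling of the superfluid stiffness. We also show that the full density correlation function contains a term that decays more slowly than the accepted $x^{-3}$ law.
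\end{abstract}

\maketitle

\section{Introduction}

Disorder localizes quantum particles, while interactions between bosons can make them superfluid. In one dimension the outcome of this competition can be calculated in a controlled way. Giamarchi and Schulz~\cite{GS} showed that weak disorder drives a transition of the Berezinskii-Kosterlitz-Thouless type at the Luttinger parameter $K=3/2$. The localized phase is the Bose glass~\cite{Fisher}. At strong disorder, other types of criticality have been proposed~\cite{Altman,Pollet}. Here we deal only with weak disorder.

Ristivojevic, Petkovi\'c, Le Doussal, and Giamarchi~\cite{RPLG12,RPLG} derived the flow equations at two-loop order. They found that the two new coefficients have the universal sum $A+B=36\ln2-33$. They also obtained the critical correlation functions up to relative corrections of order $1/\ln x$. They identified the term of the effective action that is needed at three loops, but left it unevaluated. To our knowledge it has not been computed since. Later functional renormalization group studies~\cite{Dupuis} recover the one-loop flow and concentrate on the glass phase.

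Higher orders matter because the disorder is only marginally irrelevant at the transition, so corrections decay as inverse powers of a logarithm. Numerical studies locate the transition by fitting such corrections, using either the one-loop form or the form that applies to the classical XY model~\cite{Gerster,Doggen}.

In this paper we carry out the three-loop calculation. We evaluate the effective action in a uniform background field, where the missing term reduces to a single integral of products of elliptic functions. This integral turns out to be elementary. We then derive three-loop flow equations for three measurable quantities: the local exponents of the density and single-particle correlation functions, and the Luttinger parameter of a ring. Each equation contains a new universal number. The two-loop constant of Ref.~\onlinecite{RPLG} is reproduced along the way and serves as a check.

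The paper is organized as follows. Section~\ref{sec:model} defines the model. The effective action is calculated in Sec.~\ref{sec:action} and the flow equations in Sec.~\ref{sec:RG}. In Sec.~\ref{sec:running} we show how to transfer them to observables. We apply this to the density correlations in Sec.~\ref{sec:density}, to the single-particle correlations in Sec.~\ref{sec:single}, and to a ring in Sec.~\ref{sec:ring}. Discussions and conclusions follow. The integrals are evaluated in three appendices.

\section{Model}\label{sec:model}

We study the model of Refs.~\onlinecite{GS,RPLG} at zero temperature,
\begin{equation}
H=\int dx\left\{\frac{vK}{2\pi}(\partial_x\theta)^2+\frac{v}{2\pi K}(\partial_x\varphi)^2-\frac{\eta}{\pi}\partial_x\varphi+\rho_2\left(\xi^*e^{2i\varphi}+\text{h.c.}\right)\right\}.
\end{equation}
The real field $\eta(x)$ and the complex field $\xi(x)$ are independent Gaussian white noises of strengths $D_f$ and $D_b$. We set $\hbar$ and the bare velocity $v$ to one. The forward scattering $\eta$ is removed by a static shift of $\varphi$. The replicated action is then
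\begin{equation}\label{S}
S=\frac{1}{2\pi K}\sum_\alpha\int dx\,d\tau\,(\nabla\varphi_\alpha)^2-D\sum_{\alpha\beta}\int dx\,d\tau\,d\tau'\,V_\alpha(x,\tau)V^*_\beta(x,\tau').
\end{equation}
Here $V=a^{-K}e^{2i\varphi}$ and $D=\rho_2^2a^{2K}D_b$, where $a$ is the short-distance cutoff. We use the coordinate $z=\tau+ix$, so that $\langle V(z)V^*(0)\rangle=|z|^{-2K}$ at $D=0$.

As for the sine-Gordon model~\cite{Amit,Zam}, we expand around the marginal point. We take
\begin{equation}
\ve=3-2K>0
\end{equation}
and let $a\to0$. Ultraviolet logarithms then appear as poles in $\ve$, and power divergences are dropped by analytic continuation. The resulting flow equations have no poles and apply on both sides of $K=3/2$.

Like Ref.~\onlinecite{RPLG}, we rely on the standard premise of the field-theoretical renormalization group: all logarithms are absorbed by the couplings that power counting allows and by the normalization of operators. A term $\int dx\prod_i\int d\tau_i\,O_i$, built from operators of dimensions $\Delta_i$, is relevant or marginal if $\sum_i(\Delta_i-1)\le1$. Besides the terms of Eq.~(\ref{S}), symmetry leaves only terms with factors $\sum_\alpha\int d\tau\,\partial_x\varphi_\alpha$ or their derivatives. These describe forward scattering.

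The disorder term in Eq.~(\ref{S}) is invariant under static shifts $\varphi_\alpha\to\varphi_\alpha+f(x)$. This has two consequences~\cite{Schulz,RPLG}. The ratio $v/K$ is not renormalized. Forward scattering drops out of all shift-invariant quantities, which include everything below except the density correlations. Two running couplings remain.

\section{Effective action}\label{sec:action}

We calculate the effective action $\mathcal F$, per replica and per unit area, in the background $\varphi_\alpha=\Omega\tau/2$. Each disorder vertex is a dipole directed along the time axis. A dipole of length $s$ has the weight $D|s|^{-2K}$ and acquires the phase $e^{i\Omega s}$. Up to a constant, we therefore have
\begin{equation}\label{F}
\mathcal F(\Omega)=\frac{\Omega^2}{8\pi K}+\int_{-\infty}^\infty dP\,\nu(P)(1-\cos\Omega P),
\end{equation}
where $\nu(P)$ is the weight of irreducible clusters with the total dipole moment $P$.

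At second order there are positive charges at $z_1,z_3$ and negative charges at $z_2,z_4$. With $z_{ij}=z_i-z_j$, the dipole lengths are $s_1=z_{12}$ and $s_2=z_{34}$. Each replica must be neutral. In the replica limit the weight is
\begin{equation}\label{weight}
\frac{D^2}{2}\left[\frac{|X|^{2K}-1-2K\ln|X|}{|s_1s_2|^{2K}}-\frac{1}{|z_{14}z_{23}|^{2K}}\right],\qquad X=\frac{z_{13}z_{24}}{z_{14}z_{23}}.
\end{equation}
The logarithm removes the one-particle reducible part. The last term comes from two different replicas, one containing the charges $1,4$ and the other the charges $2,3$.

Let $\lambda=s_2/s_1$, and let the centers of the dipoles be separated by $s_1z/2$. We define
\begin{equation}\label{Phi}
\Phi(\lambda)=\frac14\int d^2z\left(|X|^{2K}-1-2K\ln|X|\right),\qquad X=\frac{z^2-(1-\lambda)^2}{z^2-(1+\lambda)^2}.
\end{equation}
The integral is a finite part at the poles of $X$, where the last term of Eq.~(\ref{weight}) cancels the power divergence. By symmetry we restrict to $|\lambda|<1$ and include a factor of two. Using $s_1=P/(1+\lambda)$, we obtain
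\begin{gather}
\nu(P)=D|P|^{\ve-3}+ND^2|P|^{2\ve-3}+\Or(D^3),\\
N=\int_{-1}^1d\lambda\left[\frac{(1+\lambda)^{4K-4}}{|\lambda|^{2K}}\,\Phi(\lambda)-\frac{I_K}{(1+\lambda)^2}\right].\label{N}
\end{gather}
The constant $I_K=\int d^2z\,|z^2-1/4|^{-2K}$ is proportional to $1/\Gamma(3/2-K)$ and vanishes at $\ve=0$.

The integrand of Eq.~(\ref{N}) is bounded at $\lambda\to-1$. There the charges regroup into two small neutral pairs, and Eq.~(\ref{weight}) contains only their dipolar interaction. The poles in $\ve$ thus come from $\lambda\to0$ alone. In Appendices~\ref{app:Phi} and \ref{app:N} we find
\begin{equation}\label{Nres}
N=\frac{8\pi K^24^\ve}{\ve^2}\left[1-\frac56\ve+\left(\frac{\pi^2}{12}-\frac{43}{36}-\frac43\ln2\right)\ve^2+\Or(\ve^3)\right].
\end{equation}
The three terms in the brackets carry the one-loop, two-loop, and three-loop information, respectively.

\section{Renormalization group equations}\label{sec:RG}

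We define the Luttinger parameter at the time scale $T$ through a dielectric constant, in the spirit of Kosterlitz and Thouless~\cite{KT}:
\begin{equation}\label{KR}
\frac{K^2}{K_R^2}=1+8\pi K\int_0^TdP\,P^2\nu(P),\qquad v_R=\frac{K_R}{K}.
\end{equation}
Let $\ell=\ln T$. Since $\nu$ is a sum of powers, Eq.~(\ref{F}) can be written as
\begin{equation}
\frac{8\pi\mathcal F}{K\Omega^2}=M(\partial_\ell)\,K_R^{-2}\Big|_{T=1/\Omega},\qquad M(p)=\frac{\pi p}{\Gamma(3-p)\sin(\pi p/2)}.
\end{equation}
The function $M$ is analytic at the origin and $M(0)=1$. Hence $K_R$ is finite whenever the effective action is, and it is an admissible renormalized coupling. Our two couplings are
\begin{equation}
\kappa=K_R-3/2,\qquad y=-d\kappa/d\ell .
\end{equation}
Near the transition $y\sim\kappa^2$. We write $\Or_j$ for terms of order $j$ and higher, where $\kappa$ counts as first order and $y$ as second order.

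Introducing $U(T)=4\pi K^2DT^\ve$ and expanding Eq.~(\ref{KR}), we get
\begin{equation}\label{kappa}
\kappa=-\frac\ve2-\frac U\ve-\frac{U^2}{\ve^3}G(\ve)+\Or(U^3),\qquad G(\ve)=\frac{\ve^2N}{8\pi K^2}-\frac{3\ve}{3-\ve}.
\end{equation}
Since $dU/d\ell=\ve U$, it follows that $y=U+2U^2G/\ve^2$ and
\begin{equation}
\frac{dy}{d\ell}+2\kappa y=2U^2\,\frac{G(\ve)-1}{\ve}+\Or(U^3).
\end{equation}
The pole cancels because $G(0)=1$. On the right-hand side we may now replace $U$ by $y$ and $\ve$ by $-2\kappa$. Equation~(\ref{Nres}) then gives the three-loop equations
\begin{gather}
\frac{d\kappa}{d\ell}=-y,\qquad \frac{dy}{d\ell}=-2\kappa y+(\cA+\cB\kappa)\,y^2+\Or_6,\label{flow}\\
\cA=4\ln2-\frac{11}{3},\qquad \cB=\frac{55}{9}-\frac{\pi^2}{3}+12\ln2-8\ln^22 .\label{AB}
\end{gather}
The omitted terms start with $\kappa^2y^2$ and $y^3$, which belong to four-loop order.

The disorder strength of Ref.~\onlinecite{RPLG} is $\mathscr D_R=y/9$ at lowest order. In that notation our scheme has $A=9\cA$ and $B=0$, so that $A+B=36\ln2-33$. This is the value found there with a different regularization. Reference~\onlinecite{RPLG} notes that an expansion around one dimension~\cite{Herbut} led to another value. Our calculation supports Ref.~\onlinecite{RPLG}.

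Equations~(\ref{flow}) give the linear equation $dy/d\kappa=2\kappa-(\cA+\cB\kappa)y$. Its first integral is
\begin{equation}\label{C}
C=\kappa^2+\tfrac23\cA\kappa^3+\tfrac14(\cA^2+\cB)\kappa^4-y\left[1+\cA\kappa+\tfrac12(\cA^2+\cB)\kappa^2\right]+\Or_5 .
\end{equation}
The superfluid corresponds to $C>0$ and $\kappa>0$. On the critical line $C=0$ we have
\begin{equation}\label{crit}
y=\kappa^2\left[1+b\kappa+c\kappa^2+\Or(\kappa^3)\right],\qquad b=-\frac\cA3=\frac{11}{9}-\frac43\ln2,\qquad c=\frac{\cA^2}{12}-\frac\cB4 .
\end{equation}
Choosing the origin of $\ell$ suitably, the solution is
\begin{equation}\label{sol}
\frac1\kappa=\ell+b\ln\ell+\frac{b^2\ln\ell+b^2-c}{\ell}+\Or\!\left(\frac{\ln^2\ell}{\ell^2}\right).
\end{equation}

\section{Running exponents}\label{sec:running}

The coefficient $\cB$ depends on the definition of $K_R$. It becomes a universal number once the coupling is defined by a given observable, as in the method of effective charges~\cite{Grunberg}. We now show that this conversion requires only the first order in $D$.

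Let $K_O(r)$ be an observable that depends on one length $r$ and equals $K$ in the clean system. We require that it does not depend on the normalization of operators. At first order it has the form
\begin{equation}\label{KO}
K_O(r)=K-\frac{U(r)}{\ve}\exp\left[u_O\ve+w_O\ve^2+\Or(\ve^3)\right]+\Or(U^2).
\end{equation}
By renormalizability, $\kappa_O=K_O-3/2$ is a power series in $\kappa$ and $y$ with finite coefficients that depend on $r/v_RT$. The part linear in $y$ is fixed by Eq.~(\ref{KO}). We choose $r=e^{-u_O}v_RT$ and compare with Eq.~(\ref{kappa}). This gives
\begin{equation}
\kappa_O=\kappa+2w_O\kappa y+\Or_4 .
\end{equation}

The flow of $\kappa_O$ differs from Eq.~(\ref{flow}) for two reasons. First, $-d\kappa_O/d\ell=y+2w_O(y^2+2\kappa^2y)+\Or_5$. Differentiating once more shows that this adds $-8w_O\kappa y^2$ to the second of Eqs.~(\ref{flow}). Second, the velocity flows, so that $d\ln r=(1-y/K_R)\,d\ell$. Changing the flow parameter to $\ln r$ adds $-4\kappa y^2/K_R$, where we may set $K_R=3/2$. Thus $\kappa_O$ and $y_O=-d\kappa_O/d\ln r$ obey Eqs.~(\ref{flow}) and (\ref{C})--(\ref{sol}), with $\ell$ replaced by $\ln r$ and $\cB$ by
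\begin{equation}\label{BO}
\cB_O=\cB-\frac83-8w_O .
\end{equation}
We denote the corresponding value of $c$ by $c_O$.

For the correlation functions we need the solution of
\begin{equation}\label{Ldef}
\frac{d\ln\cL}{d\ln r}=\frac{\kappa_O}{1+\sigma\kappa_O}
\end{equation}
on the critical line, where $\sigma$ is a constant. Dividing by $d\kappa_O/d\ln r$ from Eq.~(\ref{crit}) and integrating, we find, up to normalization,
\begin{equation}
\cL=\frac{1}{\kappa_O}+b+\sigma+\frac{c_O+\sigma b}{2}\,\kappa_O+\Or(\kappa_O^2).
\end{equation}
We substitute Eq.~(\ref{sol}) and absorb the constant $b+\sigma$ into the unit of length. This yields
\begin{equation}\label{L}
\cL=\ell+b\ln\ell+\frac{b^2\ln\ell+q_O}{\ell}+\Or\!\left(\frac{\ln^2\ell}{\ell^2}\right),\qquad q_O=-\frac{c_O+\sigma b}{2},\qquad \ell=\ln\frac{r}{r_O}.
\end{equation}
The length $r_O$ is nonuniversal, but $r_O\,e^{u_O+\sigma}$ is the same for all observables.

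\section{Density-density correlation function}\label{sec:density}

The oscillating part of the density correlation function is governed by $R_1(x)=\overline{\langle e^{2i\varphi(x)}e^{-2i\varphi(0)}\rangle}$. Forward scattering gives it an exponential factor. As in Ref.~\onlinecite{RPLG}, we take this to be its only effect, and we omit the factor below.

It is necessary to separate the connected and disconnected parts of $R_1$. The disconnected part is not multiplicatively renormalized. To see this, we keep the cutoff and set $K=3/2$. The static response of $e^{2i\varphi}$ to the potential $\xi$ is $\int d\tau\,a^3(x^2+\tau^2+a^2)^{-3/2}=2a^3/(x^2+a^2)$. At first order we thus have
\begin{equation}\label{disc}
\overline{\langle e^{2i\varphi(x)}\rangle\langle e^{-2i\varphi(0)}\rangle}
=\rho_2^2D_b\int\frac{4a^6\,dx'}{[(x-x')^2+a^2](x'^2+a^2)}=\frac{8\mathscr Da^2}{x^2+4a^2},
\end{equation}
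where $\mathscr D=\pi\rho_2^2a^3D_b$. This term exceeds the clean result $(a/|x|)^3$ for $|x|>a/(8\mathscr D)$.

The origin of the slow decay is simple. The local density follows the potential at the same point, and that potential induces a Friedel oscillation at the other point. This is an instance of the mixing of local and nonlocal replica operators discussed in Ref.~\onlinecite{AN}. Relative to the clean result it is a linear divergence, which a calculation of logarithms does not retain. The law $|x|^{-3}\ln^{-2}|x|$ stated for $R_1$ in Ref.~\onlinecite{RPLG} therefore describes its connected part $R_1^c$, in which this divergence cancels.

At first order, $\ln R_1^c=\text{const}-2K\ln|x|+W_1$. The two external charges form a dipole along the $x$ axis, so that
\begin{equation}\label{W1}
W_1=Dx^2\int ds\,|s|^{-2K}\Phi(is/x)+\Or(\ve D).
\end{equation}
The last term is the subtracted disconnected part, which is proportional to $I_K$. The logarithm in Eq.~(\ref{Phi}) gives a contribution odd in $s$, which drops out. Appendix~\ref{app:W} gives
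\begin{equation}\label{W1res}
W_1=\frac{2U(|x|)\,4^\ve}{\ve^2}\left[1-\frac{11}{6}\ve-\left(\frac14+\frac{\pi^2}{24}\right)\ve^2+\Or(\ve^3)\right].
\end{equation}
We define the local exponent by $2K_1=-d\ln R_1^c/d\ln|x|$. It has the form (\ref{KO}), with $u_1=\ln4-11/6$ and $w_1=-139/72-\pi^2/24$. Therefore
\begin{equation}
\cB_1=\frac{170}{9}+12\ln2-8\ln^22\approx23.363 .
\end{equation}
At the transition, $(|x|^3R_1^c)^{-1/2}$ obeys Eq.~(\ref{Ldef}) with $\sigma=0$. We obtain
\begin{gather}
R_1^c(x)\propto|x|^{-3}\left[\ell+b\ln\ell+\frac{b^2\ln\ell+q_1}{\ell}+\Or\!\left(\frac{\ln^2\ell}{\ell^2}\right)\right]^{-2},\qquad \ell=\ln\frac{|x|}{r_1},\label{R1}\\
q_1=\frac{389}{216}+\frac{49}{18}\ln2-\frac53\ln^22\approx2.887 .
\end{gather}

\section{Single particle correlation function}\label{sec:single}

We now consider $R_2(x,\tau)=\rho_0\overline{\langle e^{i\theta(x,\tau)}e^{-i\theta(0,0)}\rangle}$, where $\rho_0$ is the mean density. We write $x=r\cos\vartheta$ and $\tau=r\sin\vartheta$, with $|\vartheta|\le\pi/2$. The two operators insert a vortex and an antivortex in $2\varphi$, and a dipole in their field acquires the phase $X/|X|$. At first order, $\ln R_2=\text{const}-(2K)^{-1}\ln r+W_2$, where
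\begin{equation}\label{W2}
W_2=Dr^2\int ds\,|s|^{-2K}\,\Psi\!\left(\frac{s}{\tau+ix}\right),\qquad \Psi(\lambda)=\frac14\int d^2z\left(\text{Re}\frac{X}{|X|}-1\right).
\end{equation}
In Appendix~\ref{app:W} we find
\begin{gather}
W_2=-\frac{U(r)\,4^\ve}{2K^2\ve^2}\left[1+\frac\ve2\cos2\vartheta+\frac{\ve^2}{4}f(\vartheta)+\Or(\ve^3)\right],\label{W2res}\\
f(\vartheta)=2\vartheta^2+2\vartheta\sin2\vartheta-\cos2\vartheta-2-\pi^2/6 .\nonumber
\end{gather}

At equal times we define the local exponent by $1/(2K_2)=-d\ln R_2/d\ln|x|$. It has the form (\ref{KO}), with $u_2=\ln4+1/2$ and $w_2=-7/8-\pi^2/24$. Therefore
\begin{equation}
\cB_2=\frac{94}{9}+12\ln2-8\ln^22\approx14.919 .
\end{equation}
With this coefficient, Eq.~(\ref{flow}) describes the local exponent in the whole critical region, as long as $\kappa_2$ and $y_2$ are small.

At the transition, $(|x|^{1/3}R_2)^{9/2}$ obeys Eq.~(\ref{Ldef}) with $\sigma=2/3$. This leads to our main result,
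\begin{gather}
R_2(x,0)\propto|x|^{-1/3}\left[\ell+b\ln\ell+\frac{b^2\ln\ell+q_2}{\ell}+\Or\!\left(\frac{\ln^2\ell}{\ell^2}\right)\right]^{2/9},\qquad\ell=\ln\frac{|x|}{r_2},\label{R2}\\
q_2=\frac{73}{216}+\frac{19}{6}\ln2-\frac53\ln^22\approx1.732 .
\end{gather}
The first two terms in the brackets of Eqs.~(\ref{R1}) and (\ref{R2}) agree with Ref.~\onlinecite{RPLG}. The two lengths are not independent. From the values of $u_O+\sigma$ we find the universal ratio
\begin{equation}
r_1/r_2=e^3 .
\end{equation}

To obtain the time dependence, we measure time with the running velocity $\tilde v=K_2(r)/K$. We redefine $r$ and $\vartheta$ by $x=r\cos\vartheta$ and $\tilde v\tau=r\sin\vartheta$. At first order this adds
\begin{equation}
-\frac{U4^\ve}{2K^2\ve}\left[1+\frac\ve2+\Or(\ve^2)\right]\sin^2\vartheta
\end{equation}
to $\ln R_2$. The added term cancels the angle-dependent pole of Eq.~(\ref{W2res}). What remains is
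\begin{equation}\label{angle}
\ln\frac{R_2(x,\tau)}{R_2(r,0)}=-\frac{y_2(r)}{9}\left(\vartheta^2+\vartheta\sin2\vartheta+2\sin^2\vartheta\right)+\Or_3 .
\end{equation}
At the transition $y_2\simeq1/\ell^2$, so Eq.~(\ref{angle}) has the same accuracy as Eq.~(\ref{R2}). It describes a universal violation of Lorentz invariance that no choice of velocity can remove.

\section{Bosons on a ring}\label{sec:ring}

Consider a ring of length $L$ with a phase twist $\phi$. The averaged ground-state energy increases by $\rho_s\phi^2/2L$. Combining the stiffness $\rho_s$ with the bulk compressibility $K/\pi v$, we define $K_L=(\pi\rho_sK/v)^{1/2}$.

The operator $V$ changes the winding number by one, and the twist changes the energy cost of this process by $2K\phi/L$. The averaged energy shift due to the disorder is thus
\begin{equation}
-DL\int_{-\infty}^\infty ds\;e^{2K\phi s/L}\left[\frac L\pi\sinh\frac{\pi|s|}{L}\right]^{-2K}.
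\end{equation}
Its term of order $\phi^2$ gives
\begin{equation}
K_L=K-U\!\left(\frac{L}{2\pi}\right)\int_0^\infty\frac{s^2\,ds}{[2\sinh(s/2)]^{2K}}
=K-U\!\left(\frac{L}{2\pi}\right)\frac{\Gamma(1-2K)\Gamma(K)}{\Gamma(1-K)}\left[2\psi'(K)-\pi^2\right],
\end{equation}
where $\psi$ is the digamma function. The integral is the second derivative of the beta function $B(K-p,1-2K)$ at $p=0$. Using $\psi''(3/2)=16-14\zeta(3)$ and $\psi'''(3/2)=\pi^4-96$, we find
\begin{gather}
w_L=\frac{21}{8}+\frac{\pi^2}{12}-\frac{\pi^4+[8-7\zeta(3)]^2}{32},\\
\cB_L=-\frac{158}{9}-\pi^2+\frac{\pi^4+[8-7\zeta(3)]^2}{4}+12\ln2-8\ln^22\approx1.444 .
\end{gather}
At the transition, Eq.~(\ref{sol}) yields the finite-size scaling law
\begin{equation}\label{KL}
\frac{1}{K_L-3/2}=\ell+0.298\ln\ell+\frac{0.089\ln\ell+0.383}{\ell}+\Or\!\left(\frac{\ln^2\ell}{\ell^2}\right),
\end{equation}
where $\ell=\ln(L/L_0)$ and $L_0$ is a nonuniversal length.

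\section{Discussions}

The three-loop term is large for the correlation functions. On the critical line the single-particle exponent flows according to
\begin{equation}
-\frac{d\kappa_2}{d\ln|x|}=\kappa_2^2\left(1+0.298\,\kappa_2-3.663\,\kappa_2^2+\ldots\right).
\end{equation}
The new term exceeds the two-loop one, and has the opposite sign, whenever $\kappa_2>0.08$. This covers roughly the first five decades in distance. For the ring the corresponding coefficient is only $c_L\approx-0.294$. Judging from the known terms, $K_L$ is the better quantity for locating the transition.

Let us specify which results are universal. Pelissetto and Vicari~\cite{PV} showed that flows of this type have a canonical form, whose first invariant beyond two loops appears at four loops. We have not computed that invariant. In agreement with their result, $\cB$ can be changed by redefining the couplings. The numbers $\cB_O$ and $q_O$ cannot, since they refer to observables. They do not follow from the two-loop theory, because each contains the finite part of $N$. The four-loop terms affect the correlation functions only at relative order $1/\ell^3$.

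Our calculation has two limitations. First, it is perturbative and rests on the renormalizability stated in Sec.~\ref{sec:model}. It says nothing about the strong-disorder transition~\cite{Altman,Pollet}. Second, the density correlation function is not invariant under static shifts. Joint cumulants of the generated forward scattering and the local stiffness are marginal by power counting, and they can appear from order $D^3$ on. Equation~(\ref{R1}), like its two-loop predecessor, refers to the theory without them. The flow equations and the results for $R_2$ and $K_L$ are not affected by these terms.

\section{Conclusions}

We have extended the theory of the one-dimensional superfluid/Bose-glass transition from two to three loops, with all coefficients in closed form. The critical correlation functions, previously known up to relative corrections of order $1/\ell$, are now known up to $\ln^2\ell/\ell^3$ in terms of a single nonuniversal length and their amplitudes. We have also obtained the space-time form of the single-particle correlation function and the finite-size scaling of the stiffness. The averaged density correlation function contains a disconnected part that decays more slowly than the connected one.

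\appendix

\section{Evaluation of $\Phi$ and $\Psi$}\label{app:Phi}

\subsection{Small $\lambda$ at arbitrary $K$}

We use the integral~\cite{DF}
\begin{equation}
\int d^2z\,|z|^{2p}|1+z|^{2p'}=\pi\gamma(1+p)\gamma(1+p')\gamma(-1-p-p'),\qquad\gamma(p)=\frac{\Gamma(p)}{\Gamma(1-p)}.
\end{equation}
For $p'=K$, $p=-K-\delta$, and $\delta\to0$, it equals $\pi K^2[1/\delta+2-2\gamma_E-\psi(K)-\psi(1-K)]$, where $\gamma_E$ is the Euler constant. The region $|z|>R\gg1$ contributes $\pi K^2(1/\delta-2\ln R)-\pi R^2$. Since $\int_{|z|<R}d^2z\ln|1+1/z|=\pi/2$, we obtain
\begin{gather}
\int_{|z|<R}d^2z\left(|1+1/z|^{2K}-1-2K\ln|1+1/z|\right)=\pi K^2\left[2\ln R+2-h(K)\right],\label{core}\\
h(K)=\psi(1+K)+\psi(1-K)+2\gamma_E=\frac{14}{3}-4\ln2+\frac{38}{9}\ve+\Or(\ve^2).
\end{gather}

In Eq.~(\ref{Phi}) we now draw disks of radius $2R$ around $z=\pm1$, with $|\lambda|\ll R\ll1$. By Eq.~(\ref{core}), which is even in $K$, each disk contributes $\pi K^2|\lambda|^2[2\ln(R/|\lambda|)+2-h]$. Outside the disks the integrand is $2K^2\ln^2|X|$, with $\ln X\simeq4\lambda/(z^2-1)$. The integrals of $|2/(z^2-1)|^2$ and $[2/(z^2-1)]^2$ over this region are $-4\pi\ln R$ and $2\pi$. The radius $R$ cancels, and
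\begin{equation}\label{small}
\Phi(\lambda)=2\pi K^2\left\{|\lambda|^2\left[2-h(K)-\ln|\lambda|^2\right]+\text{Re}\,\lambda^2\right\}+\Or(|\lambda|^3\ln|\lambda|).
\end{equation}

\subsection{Closed form at $K=3/2$}

Let $\eK$ and $\eE$ be the complete elliptic integrals with the parameter $\mu=\lambda^2$. We set $t=1-\mu$, $\eC=\eK-\eE$, and $\eG=\eE-t\eK$. Then
\begin{equation}\label{ode}
\frac{d\eK}{d\mu}=\frac{\eG}{2\mu t},\qquad\frac{d\eE}{d\mu}=-\frac{\eC}{2\mu},\qquad\frac{d\eC}{d\mu}=\frac{\eE}{2t},\qquad\frac{d\eG}{d\mu}=\frac\eK2 .
\end{equation}
A second solution of this system is $\tilde\eK=\eK(t)$, $\tilde\eE=\eK(t)-\eE(t)$. For a linear combination $F$ of $\eK$ and $\eE$, let $\tilde F$ be the same combination of $\tilde\eK$ and $\tilde\eE$. We define
\begin{equation}
\|F\|^2=\text{Re}(F\tilde F^*),\qquad\langle\!\langle F_1F_2\rangle\!\rangle=\tfrac12(F_1\tilde F_2+\tilde F_1F_2).
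\end{equation}
The double brackets are differentiated like ordinary products. For real arguments, $\|F\|^2=\langle\!\langle F^2\rangle\!\rangle$.

The curve $Y^2=[(1-\lambda)^2-z^2][(1+\lambda)^2-z^2]$ is a torus that covers the $z$ plane twice. Suppose that $g(z)\,dz$ has no residues on it and has the periods $4\tilde F$ and $4iF$. These are four times its integral over $(0,1-\lambda)$ and twice its integral over $(1-\lambda,1+\lambda)$. Riemann's bilinear relation gives
\begin{equation}\label{bil}
\int d^2z\,|g|^2=8\|F\|^2
\end{equation}
for the finite part. Indeed, the boundary terms around the poles contain only nonzero powers of the radius of the excluded circles.

Landen's transformation gives $F=\eK/2$ for $g=1/Y$, and $F=\eC\mp\lambda\eK$ for $g=X^{\pm1/2}$. Direct differentiation shows that
\begin{equation}
X^{3/2}=\left[1+\frac{4\lambda}{(1+\lambda)^2}\right]X^{-1/2}-\frac{8\lambda}{Y}-\frac{4\lambda}{(1+\lambda)^2}\frac{d}{dz}\left(zX^{1/2}\right).
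\end{equation}
We also have $\int d^2z\ln|X|=-4\pi\,\text{Re}\,\lambda$ over a large disk. Therefore, at $K=3/2$,
\begin{equation}\label{closed}
\Phi=2\|Z\|^2+3\pi\,\text{Re}\,\lambda,\qquad Z=\eC-3\lambda\eK+\frac{4\lambda}{(1+\lambda)^2}(\eC+\lambda\eK).
\end{equation}
Finally, $4\,\text{Re}(X/|X|)=|X^{-1/2}+X^{1/2}|^2-|X^{-1/2}-X^{1/2}|^2$. For any $K$ this gives
\begin{equation}\label{Psi}
\Psi=2\left(\|\eC\|^2-|\mu|\,\|\eK\|^2\right).
\end{equation}

\section{Evaluation of $N$}\label{app:N}

We split the integral (\ref{N}) at $\lambda^2=\mu_0\ll1$ and write $\Lambda=\ln(16/\mu_0)$. In the inner region we use Eq.~(\ref{small}) together with
\begin{equation}\label{inner}
\int_0^{\mu_0}d\mu\,\mu^{\ve/2-1}\left(\ln\frac{16}{\mu}+\beta\right)=4^\ve\left[\frac{4}{\ve^2}+\frac{2\beta}{\ve}-\frac{\Lambda^2}{2}-\beta\Lambda\right]+\Or(\ve).
\end{equation}
The inner contribution is $2\pi K^2$ times this expression, with $\beta=3-h-4\ln2=-\frac53-\frac{38}{9}\ve$. The remainder in Eq.~(\ref{small}) produces no pole, and its contribution vanishes as $\mu_0\to0$.

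In the outer region we set $K=3/2$, so that $I_K=0$. We write $(1+\lambda)Z=Z_e+\lambda Z_o$, where
\begin{equation}
Z_e=(1-3\mu)\eK+(4/t-5)\eE,\qquad Z_o=2\eK-(1+4/t)\eE .
\end{equation}
Adding the contributions of $\lambda$ and $-\lambda$, we get
\begin{equation}
N_{\rm out}=2\int_{\mu_0}^1\frac{d\mu}{\mu^2}\langle\!\langle Z_e^2+\mu Z_o^2\rangle\!\rangle+6\pi(\Lambda-4\ln2).
\end{equation}
The key step is the identity
\begin{equation}\label{key}
\frac{Z_e^2+\mu Z_o^2}{\mu^2}=\frac{d}{d\mu}\left(27t\eK^2+\frac{32}{t}\eE\eG-\frac t\mu\eC^2\right)+9\left(1+\frac1\mu\right)\eK^2 .
\end{equation}
By Eq.~(\ref{ode}), both sides are equal to
\begin{equation}
\left(\frac1{\mu^2}-\frac2\mu+9\right)\eK^2-\left(\frac2{\mu^2}+\frac6\mu+\frac{32}t\right)\eK\eE+\left(\frac1{\mu^2}+\frac{17}\mu+\frac{16}t+\frac{32}{t^2}\right)\eE^2 .
\end{equation}
Since only Eq.~(\ref{ode}) was used, the identity also holds inside the double brackets.

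The boundary term vanishes at $\mu\to1$, where $\tilde\eE\simeq-\tilde\eG\simeq\pi t/4$ and $\langle\!\langle\eE\eG\rangle\!\rangle=\Or(t^2\ln t)$. At $\mu_0$ we have $\langle\!\langle\eK^2\rangle\!\rangle\simeq\pi\Lambda/4$, $\langle\!\langle\eE\eG\rangle\!\rangle\simeq-\pi/4$, and $\langle\!\langle\eC^2\rangle\!\rangle\simeq\pi\mu_0/4$. The total derivative thus integrates to $\frac\pi4(33-27\Lambda)$.

For the last term of Eq.~(\ref{key}), we expand $\eK$ in powers of $\mu$ and use $\int_0^1d\mu\,\mu^{p-1}\tilde\eK=\frac\pi2[\Gamma(p)/\Gamma(p+\frac12)]^2$. This gives
\begin{equation}
\int_0^1d\mu\,\mu^{p-1}\eK\tilde\eK=\frac\pi4\sum_{j=0}^\infty\left[\frac{\Gamma(j+\frac12)\Gamma(j+p)}{j!\,\Gamma(j+p+\frac12)}\right]^2 .
\end{equation}
The sum is $\pi^2/2$ at $p=1$, and $16^p(p^{-2}-\pi^2/6)+\Or(p)$ at small $p$. With Eq.~(\ref{inner}), we obtain
\begin{equation}\label{master}
\int_0^1d\mu\,\eK\tilde\eK=\frac{\pi^3}{8},\qquad\int_{\mu_0}^1\frac{d\mu}{\mu}\,\eK\tilde\eK=\frac\pi4\left(\frac{\Lambda^2}{2}-\frac{\pi^2}{6}\right).
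\end{equation}
Collecting the terms,
\begin{equation}
N_{\rm out}=\frac{9\pi}{2}\left[\frac{\Lambda^2}{2}-\frac53\Lambda+\frac{11}{3}-\frac{16}{3}\ln2+\frac{\pi^2}{3}\right].
\end{equation}
The dependence on $\Lambda$ cancels against the inner region, which was calculated independently. The sum is Eq.~(\ref{Nres}).

\section{Evaluation of $W_1$ and $W_2$}\label{app:W}

Let $2\chi_1$ be the part of $\Phi$ that is even in $\lambda$, and let $2\chi_2=\Psi$. Equations~(\ref{W1}) and (\ref{W2}) become
\begin{equation}\label{Wi}
W_i=2Dr^\ve\int_0^\infty d|\mu|\,|\mu|^{\ve/2-2}\chi_i .
\end{equation}

\subsection{Equal times}

Here $\mu<0$. We set $\mu=-m/(1-m)$, so that $d|\mu|/\mu^2=dm/m^2$. We use $\eK(\mu)=\sqrt{1-m}\,\eK(m)$ and $\eC(\mu)=-\eG(m)/\sqrt{1-m}$. The same relations hold for the real parts of $\tilde\eK$ and $\tilde\eC$. In the rest of this subsection all elliptic integrals have the parameter $m$.

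With $k=m(1-m)$, the even and odd parts of $Z$ in Eq.~(\ref{closed}) are
\begin{equation}
Z_+=-\frac{(1+8k)\eG+4k(1-2m)\eK}{\sqrt{1-m}},\qquad Z_-=-\lambda\sqrt{1-m}\left[(3-8k)\eK+4(1-2m)\eG\right].
\end{equation}
From $\chi_1=\|Z_+\|^2+\|Z_-\|^2$ and Eq.~(\ref{Psi}), we find
\begin{equation}
\chi_1=\Big\langle\!\Big\langle\frac{\eG^2}{1-m}+9m\eK^2-32m\eE\eC\Big\rangle\!\Big\rangle,\qquad
\chi_2=\Big\langle\!\Big\langle\frac{\eG^2}{1-m}-m\eK^2\Big\rangle\!\Big\rangle .
\end{equation}
Equation~(\ref{ode}) gives
\begin{equation}
\frac{\eG^2}{m^2(1-m)}=\frac{d}{dm}\left[(1-m)\eK^2+2\eK\eG-\frac{\eG^2}{m}\right],\qquad-\frac{\eE\eC}{m}=\frac{d\eE^2}{dm}.
\end{equation}
Inside the double brackets, these two terms integrate over $(\mu_0,1)$ to $\frac\pi4(3-\Lambda)$ and $\frac\pi4(2-\Lambda)$. Using Eq.~(\ref{master}), we obtain
\begin{align}
\int_{\mu_0}^1\frac{dm}{m^2}\chi_1&=\frac{9\pi}{4}\left[\frac{\Lambda^2}{2}-\frac{11}{3}\Lambda+\frac{67}{9}-\frac{\pi^2}{6}\right],\\
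\int_{\mu_0}^1\frac{dm}{m^2}\chi_2&=-\frac{\pi}{4}\left[\frac{\Lambda^2}{2}+\Lambda-3-\frac{\pi^2}{6}\right].
\end{align}
The inner region contributes $\pi K^2$ times Eq.~(\ref{inner}) for $\chi_1$, with $\beta=1-h-4\ln2=-\frac{11}{3}-\frac{38}{9}\ve$. For $\chi_2$ it contributes $-\pi/4$ times Eq.~(\ref{inner}), with $\beta=1$. In both cases $\Lambda$ cancels. We obtain Eq.~(\ref{W1res}), and Eq.~(\ref{W2res}) at $\vartheta=0$.

\subsection{Arbitrary direction}

Now $\arg\mu=2\vartheta-\pi$, and we expand $W_2$ in angular harmonics. The bilinear relation, applied to the Legendre form of the curve, gives
\begin{equation}
8\|\eK\|^2=\int\frac{d^2z}{|z(1-z)(1-\mu z)|},\qquad8\|\eC\|^2=\int\frac{|\mu z|^2\,d^2z}{|z(1-z)(1-\mu z)|}.
\end{equation}
The second integral is defined by continuation in the exponent of $|1-z|$. For integer $p-\bar p$, the complex beta integral reads
\begin{equation}
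\int d^2z\,\frac{z^{p-1}\bar z^{\bar p-1}}{|1-z|}=\pi J(p),\qquad J(p)=\frac{\Gamma(p)\Gamma(\frac12-\bar p)}{\Gamma(1-\bar p)\Gamma(p+\frac12)}=J(\tfrac12-p).
\end{equation}
Shifts of the argument of $J$ act on both $p$ and $\bar p$.

We multiply the two representations by $\mu^{p-1}\bar\mu^{\bar p-1}$ and integrate over $\mu$. In the variables $z$ and $\mu z$ the integrals factorize, giving $\pi^2J(p)^2$ and $\pi^2J(p)J(p+1)$. Equations~(\ref{Psi}) and (\ref{Wi}) then yield, exactly in $\ve$,
\begin{equation}
W_2=\frac{\pi Dr^\ve}{8}\sum_{j=-\infty}^\infty(-1)^jg_je^{2ij\vartheta},\qquad g_j=J(p)J(p+1)-J(p+\tfrac12)^2,
\end{equation}
where $p=\ve/4+(j-1)/2$ and $\bar p=p-j$. Up to terms of order $\ve$,
\begin{equation}
g_0=4^\ve\left(4-\frac{16}{\ve^2}\right),\qquad g_{\pm1}=4^\ve\left(\frac4\ve-7\right),\qquad g_j=\frac{4}{j^2-1}-\frac{4}{j^2}\quad(|j|\ge2).
\end{equation}
The series converges uniformly at small $\ve$. We sum it using
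\begin{equation}
\sum_{j\ge1}\frac{(-1)^j\cos2j\vartheta}{j^2}=\vartheta^2-\frac{\pi^2}{12},\qquad
\sum_{j\ge2}\frac{(-1)^j\cos2j\vartheta}{j^2-1}=\frac12-\frac{\cos2\vartheta}{4}-\vartheta\sin2\vartheta .
\end{equation}
The result is Eq.~(\ref{W2res}). At $\vartheta=0$ it agrees with the previous subsection.

\end{document}
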